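\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}
\usepackage[text={12.5cm,19cm},centering,paperwidth=17cm,paperheight=24cm]{geometry}
\usepackage{esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ps}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{\textbf{Sharp Lieb-Thirring inequalities on the torus}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Lieb-Thirring inequality for orthonormal functions of mean zero on the two-dimensional square torus has exactly the same optimal constant as in the plane. On the circle, the optimal constants are those of the line for every exponent $\gamma\geq1$. On rectangular tori of dimension at most four, with arbitrary side lengths and for functions of zero average in the shortest direction, we show that the semiclassical constant is optimal for all $\gamma\geq3/2$. The proofs extend a state on the torus to the whole space and then apply the periodic Lieb-Thirring inequality of Frank, Gontier and Lewin.
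\end{abstract}

\bigskip

The Lieb-Thirring inequality for periodic functions of mean zero is a basic tool for estimating the dimension of attractors of dissipative equations, most notably the two-dimensional Navier-Stokes system~\cite{GMT,Temam}. Its \emph{best constant} enters these estimates directly. It has so far been bounded by redoing the Euclidean proofs with Fourier series in place of Fourier integrals~\cite{EF,Ilyin,IL,ILZ}. This does not tell whether the torus really has a worse constant than the whole space, and it has not produced a periodic analogue of the sharp inequalities of Laptev and Weidl~\cite{LW}. In this paper we compare the two problems directly. Our starting point is the observation of Frank, Gontier and Lewin~\cite{FGL} that infinite periodic systems obey the Lieb-Thirring inequality with the Euclidean constant, so that they can serve as trial states. We deduce that the kinetic energy inequality has \emph{the same} best constant on the two-dimensional torus and in the plane, although the value of that constant is unknown. We then obtain explicit sharp constants on the circle and on elongated tori.

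\section{The Lieb-Thirring inequality on the torus}

We begin with the Euclidean problem. Throughout the paper $\gamma\geq1$, potentials $V$ are non-negative, and $a_\pm=\max(0,\pm a)$. We denote by $L_{\gamma,d}$ the smallest constant in the inequality of Lieb and Thirring~\cite{LT}
\begin{equation}
\tr_{L^2(\R^d)}(-\Delta-V)_-^\gamma\leq L_{\gamma,d}\int_{\R^d}V(x)^{\gamma+\frac d2}\,\rd x.
\label{eq:LT}
\end{equation}
It satisfies
\begin{equation}
L^{\rm sc}_{\gamma,d}\leq L_{\gamma,d}\leq R_\gamma\, L^{\rm sc}_{\gamma,d},\qquad
R_\gamma:=\begin{cases}2/\sqrt3&\text{for $1\leq\gamma<3/2$,}\\ 1&\text{for $\gamma\geq3/2$,}\end{cases}
\label{eq:known}
\end{equation}
where $L^{\rm sc}_{\gamma,d}=(4\pi)^{-d/2}\Gamma(\gamma+1)/\Gamma(\gamma+d/2+1)$ is the semiclassical constant. For $\gamma\geq3/2$ this is due to~\cite{LT,AL,LW}. For $\gamma=1$ the upper bound is a recent theorem of Read and Schulz~\cite[Thm.~2]{RS}, and it extends to $\gamma>1$ by~\cite{AL}. In one dimension, $L_{\gamma,1}$ is now known to be the one-bound-state constant for $\gamma=1$~\cite{RS} and for $1<\gamma<3/2$~\cite{OpenAI}. Its value is unknown when $d\geq2$ and $\gamma=1$.

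Let now $\T=\R^d/\cL$ be a flat torus of volume $|\T|$. No inequality like~\eqref{eq:LT} can hold on $L^2(\T)$, as a small constant potential shows, and one has to remove the constant function. Let $P$ be the orthogonal projection onto the functions of mean zero. We call $L_{\gamma,d}(\T)$ the smallest constant such that
\begin{equation}
\tr\big(P(-\Delta-V)P\big)_-^\gamma\leq L_{\gamma,d}(\T)\int_\T V(x)^{\gamma+\frac d2}\,\rd x
\label{eq:LT_torus}
\end{equation}
for all $0\leq V\in L^{\gamma+d/2}(\T)$. The operator on the left is defined by restricting the quadratic form to $PH^1(\T)$. For $\gamma=1$, the usual duality shows that~\eqref{eq:LT_torus} is equivalent to
\begin{equation}
\sum_{j=1}^N\int_\T|\nabla u_j|^2\geq K_d(\T)\int_\T\rho^{1+\frac2d},\qquad \rho:=\sum_{j=1}^N|u_j|^2,
\label{eq:kinetic}
\end{equation}
for all $N\geq1$ and all complex-valued $u_1,\dots,u_N\in H^1(\T)$ which are orthonormal in $L^2(\T)$ and have mean zero. The best constants are related by
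\begin{equation}
K_d(\T)=\frac{d}{d+2}\left(\frac{d+2}{2}\,L_{1,d}(\T)\right)^{-\frac2d}.
\label{eq:duality}
\end{equation}
We define the Euclidean constant $K_d$ by the same formula, with $L_{1,d}$ in place of $L_{1,d}(\T)$. A potential which concentrates at a point feels neither the geometry nor the constraint. Therefore
\begin{equation}
L_{\gamma,d}(\T)\geq L_{\gamma,d},\qquad K_d(\T)\leq K_d,
\label{eq:easy}
\end{equation}
as we verify in Appendix~\ref{app:concentration}. The question is whether there is equality.

Here is what was known, to the best of our knowledge. On the circle, the argument of Eden and Foias~\cite{EF} gives $K_1(\T)\geq1$, whereas $K_1=\pi^2/4$~\cite{RS}. On the two-dimensional square torus, after earlier work in~\cite{Ilyin,IL}, Ilyin, Laptev and Zelik~\cite{ILZ} proved that
\begin{equation}
K_2(\T)\geq\frac{32}{3\pi}\simeq3.395.
\label{eq:ILZ}
\end{equation}
On elongated rectangular tori, Ilyin and Laptev~\cite{IL} imposed a zero average in the shortest direction and obtained the constant $(\pi/\sqrt3)^dL_{\gamma,d}^{\rm sc}$, independently of the side lengths. They pointed out in~\cite[Rem.~4.2]{IL} that one factor is lost in each dimension because the sharp bounds for $\gamma\geq3/2$ were not known in the periodic case.

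To compare~\eqref{eq:LT} and~\eqref{eq:LT_torus}, we regard $V$ as an $\cL$-periodic function on $\R^d$. Let $B$ be the Brillouin zone, that is, the Voronoi cell of the origin in the dual lattice $\cL^*=\{k:\ k\cdot\cL\subset2\pi\Z\}$. It is symmetric and has volume $(2\pi)^d/|\T|$. The Bloch fibers of $-\Delta-V$ are the operators
$$H_\xi=|-i\nabla+\xi|^2-V\quad\text{on }L^2(\T),\qquad\xi\in B.$$
In this notation, the periodic Lieb-Thirring inequality~\cite[Thm.~1.1]{FGL} reads
\begin{equation}
\fint_B\tr(H_\xi)_-^\gamma\,\rd\xi\leq L_{\gamma,d}\int_\T V(x)^{\gamma+\frac d2}\,\rd x.
\label{eq:FGL}
\end{equation}
It controls an average over all quasimomenta, while the torus only carries $\xi=0$. The price for passing from one to the other is the second moment
\begin{equation}
m=m(\T):=\fint_B|\xi|^2\,\rd\xi.
\label{eq:m}
\end{equation}
For a rectangular torus with sides $\ell_1,\dots,\ell_d$ we have $m=\frac{\pi^2}3\sum_j\ell_j^{-2}$. This equals $d/12$ for the standard torus $\R^d/2\pi\Z^d$.

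\begin{thm}[From the torus to the whole space]\label{thm:transfer}
Let $\T$ be a flat torus of dimension $d\geq1$, let $\gamma\geq1$ and $0\leq V\in L^{\gamma+d/2}(\T)$. Then
\begin{equation}
\tr_{L^2(\T)}(-\Delta+m-V)_-^\gamma\leq L_{\gamma,d}\int_\T V^{\gamma+\frac d2}
\label{eq:fiber}
\end{equation}
and
\begin{equation}
\tr\big(P(-\Delta-V)P\big)_-^\gamma\leq L_{\gamma,d}\int_\T(V+m)^{\gamma+\frac d2}-\left(\fint_\T V\right)^\gamma.
\label{eq:transfer}
\end{equation}
\end{thm}

For $\gamma\geq2$, Harrell and Stubbe~\cite{HS} obtained an inequality of the form~\eqref{eq:fiber} from commutator identities, with a shift which is $d/4$ instead of $d/12$ on the standard torus. For us it is essential to reach $\gamma=1$ and to have the exact Euclidean constant on the right side.

\begin{proof}
We will repeatedly use the following variational principle. Let $A$ be self-adjoint and bounded from below, and let $\varphi_j$ be vectors in its form domain such that $\sum_j|\varphi_j\rangle\langle\varphi_j|\leq1$. Then
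\begin{equation}
\sum_j\ps{\varphi_j,A\varphi_j}_-^\gamma\leq\sum_j\ps{\varphi_j,A_-\varphi_j}^\gamma\leq\sum_j\ps{\varphi_j,A_-^\gamma\varphi_j}\leq\tr A_-^\gamma.
\label{eq:variational}
\end{equation}
The second step is H\"older's inequality for the spectral measure of $\varphi_j$, whose mass is at most one.

Since $B=-B$, the term of $H_\xi$ which is linear in $\xi$ has zero average. Hence, in the sense of quadratic forms on $H^1(\T)$,
\begin{equation}
\fint_BH_\xi\,\rd\xi=-\Delta+m-V.
\label{eq:average}
\end{equation}
Let $u_j$ be orthonormal eigenfunctions for the negative eigenvalues of this operator. By the convexity of $a\mapsto a_-^\gamma$ and~\eqref{eq:variational},
$$\tr(-\Delta+m-V)_-^\gamma\leq\fint_B\sum_j\ps{u_j,H_\xi u_j}_-^\gamma\,\rd\xi\leq\fint_B\tr(H_\xi)_-^\gamma\,\rd\xi.$$
Now~\eqref{eq:fiber} follows from~\eqref{eq:FGL}.

Next, take orthonormal eigenfunctions for the negative eigenvalues of $P(-\Delta-V)P$ and add to them the constant function $u_0=|\T|^{-1/2}$. The family remains orthonormal and $\ps{u_0,(-\Delta-V)u_0}=-\fint_\T V$. By~\eqref{eq:variational},
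$$\tr\big(P(-\Delta-V)P\big)_-^\gamma+\left(\fint_\T V\right)^\gamma\leq\tr_{L^2(\T)}(-\Delta-V)_-^\gamma.$$
We obtain~\eqref{eq:transfer} by applying~\eqref{eq:fiber} to the potential $V+m$.
\end{proof}

In physical terms, each orbital $u_j$ on the torus is turned into a filled band $\{e^{i\xi\cdot x}u_j\}_{\xi\in B}$ in $\R^d$. This does not change the density and it costs the kinetic energy $m$ per particle. On the other hand, the mean zero condition leaves room for one more band, made of the plane waves $e^{i\xi\cdot x}$. In the rest of the paper we show that, in low dimensions, the energy gained by filling this band exceeds the cost.

\section{The two-dimensional case $\gamma=1$}\label{sec:2D}

In two dimensions the cost and the gain are both linear in the number of particles, and it suffices to compare their coefficients. This leads to our main result.

\begin{thm}[The torus has the same constant as the plane]\label{thm:2D}
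Let $\T$ be the two-dimensional square torus or, more generally, a flat two-dimensional torus such that
\begin{equation}
m(\T)\,|\T|<\frac{3\sqrt3\,\pi}{2}.
\label{eq:shape}
\end{equation}
Then
$$K_2(\T)=K_2,\qquad L_{1,2}(\T)=L_{1,2}.$$
More precisely, all orthonormal $u_1,\dots,u_N\in H^1(\T)$ of mean zero satisfy
\begin{equation}
\sum_{j=1}^N\int_\T|\nabla u_j|^2\geq K_2\int_\T\rho^2+\delta N,\qquad\delta:=\frac{3\sqrt3\,\pi}{|\T|}-2m>0.
\label{eq:2D}
\end{equation}
In particular, the best constant in~\eqref{eq:kinetic} is not attained.
\end{thm}

The right side of~\eqref{eq:shape} is approximately $8.162$. The left side is invariant under scaling. It equals $2\pi^2/3\simeq6.580$ for the square torus and $10\pi^2/(9\sqrt3)\simeq6.331$ for the hexagonal one. For a rectangular torus of aspect ratio $a\geq1$ it equals $\frac{\pi^2}3(a+1/a)$, so that all $a\leq1.97$ are covered.

By~\eqref{eq:known} and~\eqref{eq:duality} we have
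\begin{equation}
K_2=\frac1{4L_{1,2}},\qquad\sqrt3\,\pi\leq K_2\leq2\pi.
\label{eq:K2}
\end{equation}
The theorem therefore improves~\eqref{eq:ILZ} to $K_2(\T)\geq\sqrt3\,\pi\simeq5.441$. The one-bound-state value, which is an upper bound, is numerically close to $5.850$. Any future progress on $K_2$ will carry over to the torus. In particular, the Lieb-Thirring conjecture for $\gamma=1$ in the plane is equivalent to its analogue on $\T$.

\begin{proof}
Let $T$ be the left side of~\eqref{eq:2D}. We add $u_0=|\T|^{-1/2}$ to the family, which changes the density to $\widetilde\rho=\rho+|\T|^{-1}$ and leaves the kinetic energy unchanged. We choose $V=2K_2\widetilde\rho$, which belongs to $L^2(\T)$ by the Sobolev embedding. From~\eqref{eq:variational},~\eqref{eq:fiber} and~\eqref{eq:K2} we get
\begin{align*}
T+(N+1)m-2K_2\int_\T\widetilde\rho^{\,2}&=\sum_{j=0}^N\ps{u_j,(-\Delta+m-V)u_j}\\
&\geq-L_{1,2}\int_\T V^2=-K_2\int_\T\widetilde\rho^{\,2}.
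\end{align*}
Since $\int_\T\rho=N$, we have $\int_\T\widetilde\rho^{\,2}=\int_\T\rho^2+(2N+1)/|\T|$. With $\mu:=m|\T|$, it follows that
\begin{equation}
T-K_2\int_\T\rho^2\geq\frac{(2N+1)K_2-(N+1)\mu}{|\T|}=\frac{N(3K_2-2\mu)+(N-1)(\mu-K_2)}{|\T|}.
\label{eq:balance}
\end{equation}
The centered disk has the smallest second moment among all sets of given area. Hence $m\geq|B|/(2\pi)$, which means that $\mu\geq2\pi\geq K_2$. We can thus drop the last term in~\eqref{eq:balance}, and~\eqref{eq:2D} follows from $K_2\geq\sqrt3\,\pi$. This shows that $K_2(\T)\geq K_2$. The reverse inequality is~\eqref{eq:easy}, and the statement about $L_{1,2}(\T)$ follows from~\eqref{eq:duality}.
\end{proof}

The inequality needed for the Navier-Stokes equations concerns vector fields. It follows by viewing a planar field as a complex function.

\begin{cor}[Divergence-free fields]\label{cor:NS}
Let $\T$ be as in Theorem~\ref{thm:2D}, and let $v_1,\dots,v_N\in H^1(\T,\R^2)$ be orthonormal in $L^2$, divergence-free and of mean zero. Then
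$$\int_\T\bigg(\sum_{j=1}^N|v_j|^2\bigg)^2\leq\frac1{K_2}\sum_{j=1}^N\int_\T|\nabla v_j|^2\leq\frac1{\sqrt3\,\pi}\sum_{j=1}^N\int_\T|\nabla v_j|^2.$$
\end{cor}

\begin{proof}
Write $v_j=(v_j^1,v_j^2)$ and let $u_j=v_j^1+iv_j^2$. Then $|u_j|=|v_j|$, $|\nabla u_j|=|\nabla v_j|$ and
$$\int_\T\overline{u_j}\,u_l=\int_\T v_j\cdot v_l+i\int_\T\det(v_j,v_l).$$
The last integral vanishes by Parseval's identity. Indeed, the Fourier coefficients of $v_j$ and $v_l$ vanish at $k=0$, and at $k\neq0$ they are both multiples of the real vector $k^\perp$. The $u_j$ are therefore orthonormal and Theorem~\ref{thm:2D} applies.
\end{proof}

Some assumptions on the shape and on the dimension are necessary in Theorem~\ref{thm:2D}. On a rectangular two-dimensional torus of aspect ratio $a$, the two lowest plane waves give $K_2(\T)\leq2\pi^2/a$. This is less than $K_2$ as soon as $a>2\pi/\sqrt3\simeq3.63$. On the standard torus of dimension $d$, the $2d$ functions $e^{\pm ix_j}$, suitably normalized, give
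$$K_d(\T)\leq4\pi^2(2d)^{-\frac2d},\qquad\text{whereas}\qquad K_d\geq\frac{4\pi^2d}{d+2}\left(\frac{2\omega_d}{\sqrt3}\right)^{-\frac2d}$$
by~\eqref{eq:known}. Here $\omega_d$ is the volume of the unit ball. Thus $K_d(\T)<K_d$ whenever $\sqrt3\,d>\omega_d(1+2/d)^{d/2}$. For $d=7$ the two sides are approximately $12.12$ and $11.39$, and for $d\geq8$ the right side is at most $e\,\omega_8<11.1$. \textbf{In dimensions $d\geq7$, the standard torus has a strictly worse constant than $\R^d$.}

We do not know whether equality holds for $3\leq d\leq6$. The dual form of~\eqref{eq:fiber} is $T+mN\geq K_d\int_\T\rho^{1+2/d}$, and $T\geq N$ for mean zero functions on the standard torus. In every dimension we therefore have at least
$$\left(1+\frac d{12}\right)^{-1}K_d\leq K_d(\T)\leq K_d.$$
We also leave open whether $L_{\gamma,2}(\T)=L_{\gamma,2}$ for $\gamma>1$. In both cases $\gamma+d/2>2$, and the last term in~\eqref{eq:transfer} no longer dominates the cost of replacing $V$ by $V+m$.

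\section{The circle and elongated tori}\label{sec:1D}

In one dimension we can treat all $\gamma\geq1$. For $\gamma\geq3/2$, part of the gain is even left over, and we will use it afterwards to pay for the other directions of a higher-dimensional torus.

\begin{thm}[Sharp inequality on the circle]\label{thm:1D}
Let $\T=\R/2\pi\Z$. Then
$$L_{\gamma,1}(\T)=L_{\gamma,1}\qquad\text{for all $\gamma\geq1$.}$$
In particular, $K_1(\T)=\pi^2/4$. For $\gamma\geq3/2$ and $0\leq V\in L^{\gamma+1/2}(\T)$ we have the stronger inequality
\begin{equation}
\tr\left(P\Big(-\frac{\rd^2}{\rd x^2}-\frac14-V\Big)P\right)_-^\gamma\leq L^{\rm sc}_{\gamma,1}\int_\T V^{\gamma+\frac12}.
\label{eq:1D_shift}
\end{equation}
\end{thm}

\begin{proof}
Here $m=1/12$. We write $v:=\fint_\T V$ and $A_c:=P(-\partial_x^2-c-V)P$ for $c\in\{0,1/4\}$. Expanding a function $u$ of mean zero in a Fourier series and using the Cauchy-Schwarz inequality, we find
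$$\|u\|_{L^\infty}^2\leq\frac{S_c}{2\pi}\int_\T\big(|u'|^2-c|u|^2\big),\qquad S_c:=\sum_{k\neq0}\frac1{k^2-c}.$$
We have $S_0=\pi^2/3$ and $S_{1/4}=4$. Since $\int_\T V|u|^2\leq2\pi v\|u\|_{L^\infty}^2$, the operator $A_c$ is non-negative if $vS_c\leq1$. When estimating $\tr(A_c)_-^\gamma$ we may therefore assume that
\begin{equation}
v>\frac1{S_c}.
\label{eq:threshold}
\end{equation}

We start with $c=0$ and $1\leq\gamma\leq3/2$, and we let $p=\gamma+1/2$. The function $t\mapsto(t+m)^p-t^p$ is concave on $[0,\infty)$ because $1\leq p\leq2$. By~\eqref{eq:transfer} and Jensen's inequality,
\begin{align*}
\tr(A_0)_-^\gamma-L_{\gamma,1}\int_\T V^p&\leq2\pi L_{\gamma,1}\big((v+m)^p-v^p\big)-v^\gamma\\
&\leq v^{p-1}\left(2\pi m\,pL_{\gamma,1}\Big(1+\frac mv\Big)-\sqrt v\right).
\end{align*}
The quantity $pL^{\rm sc}_{\gamma,1}=\Gamma(\gamma+1)/(2\sqrt\pi\,\Gamma(\gamma+1/2))$ is increasing in $\gamma$ and equals $3/8$ at $\gamma=3/2$. Hence $pL_{\gamma,1}\leq\sqrt3/4$ by~\eqref{eq:known}. Using $v>3/\pi^2$, we see that the last parenthesis is at most
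$$\frac{\sqrt3\,\pi}{24}\left(1+\frac{\pi^2}{36}\right)-\frac{\sqrt3}{\pi}<0.29-0.55<0.$$
This proves that $L_{\gamma,1}(\T)\leq L_{\gamma,1}$ for $1\leq\gamma\leq3/2$.

Next we take $c=1/4$ and $\gamma=3/2$, for which $L_{3/2,1}=3/16$. Applying~\eqref{eq:transfer} to the potential $V+1/4$, we obtain
\begin{align*}
\tr(A_{1/4})_-^{\frac32}&\leq\frac3{16}\int_\T\Big(V+\frac13\Big)^2-\Big(v+\frac14\Big)^{\frac32}\\
&=\frac3{16}\int_\T V^2+\frac\pi4\Big(v+\frac16\Big)-\Big(v+\frac14\Big)^{\frac32}.
\end{align*}
At $v=1/4$ the sum of the last two terms equals $5\pi/48-2^{-3/2}<0$. For $v\geq1/4$ its derivative is at most $\pi/4-3/(2\sqrt2)<0$. In view of~\eqref{eq:threshold}, this proves~\eqref{eq:1D_shift} for $\gamma=3/2$.

For $\gamma>3/2$ we use the argument of Aizenman and Lieb~\cite{AL}. On the range of $P$ we have $A_{1/4}+t\geq P(-\partial_x^2-1/4-(V-t)_+)P$ for all $t>0$. With $\mathrm B$ the beta function, it follows that
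\begin{align*}
\tr(A_{1/4})_-^\gamma&=\frac1{\mathrm B(\gamma-\frac32,\frac52)}\int_0^\infty\tr(A_{1/4}+t)_-^{\frac32}\,t^{\gamma-\frac52}\,\rd t\\
&\leq\frac3{16}\,\frac{\mathrm B(\gamma-\frac32,3)}{\mathrm B(\gamma-\frac32,\frac52)}\int_\T V^{\gamma+\frac12}=L^{\rm sc}_{\gamma,1}\int_\T V^{\gamma+\frac12}.
\end{align*}
This is~\eqref{eq:1D_shift}. Since $A_0\geq A_{1/4}$, we now have $L_{\gamma,1}(\T)\leq L_{\gamma,1}$ for all $\gamma\geq1$. The reverse inequality is~\eqref{eq:easy}, and the value $K_1=\pi^2/4$ is~\cite[Thm.~1]{RS}.
\end{proof}

We finally turn to the setting of Ilyin and Laptev~\cite{IL}. Let
$$\T=\prod_{j=1}^d\R/\ell_j\Z,\qquad\ell_1\geq\cdots\geq\ell_d,$$
and write $x=(x',x_d)$. We have seen in Section~\ref{sec:2D} that removing the constant function is not enough to get a bound which is uniform in the side lengths. Instead one uses the projection
$$(P_du)(x)=u(x)-\fint_0^{\ell_d}u(x',y)\,\rd y$$
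onto the functions which have zero average in the shortest direction.

\begin{thm}[Sharp semiclassical inequality on elongated tori]\label{thm:elongated}
Let $d\geq2$ and assume that
\begin{equation}
\sum_{j=1}^{d-1}\left(\frac{\ell_d}{\ell_j}\right)^2\leq3,
\label{eq:sides}
\end{equation}
which is always the case for $d\leq4$. Then, for all $\gamma\geq1$ and $0\leq V\in L^{\gamma+d/2}(\T)$,
\begin{equation}
\tr\big(P_d(-\Delta-V)P_d\big)_-^\gamma\leq R_\gamma\,L^{\rm sc}_{\gamma,d}\int_\T V^{\gamma+\frac d2},
\label{eq:elongated}
\end{equation}
with $R_\gamma$ as in~\eqref{eq:known}. For $\gamma\geq3/2$ the constant is $L^{\rm sc}_{\gamma,d}$, and it is optimal for every such torus.
\end{thm}

This is the periodic counterpart of the theorem of Laptev and Weidl. For $1\leq\gamma<3/2$ it replaces the factor $(\pi/\sqrt3)^d$ of~\cite{IL} by $2/\sqrt3$. We do not claim that the number $3$ in~\eqref{eq:sides} is optimal, but the condition cannot simply be dropped. For $V\equiv2$ on the standard torus, the left side of~\eqref{eq:elongated} is at least $2$, while the right side tends to zero as $d\to\infty$ at fixed $\gamma$.

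\begin{proof}
We follow the lifting method of~\cite{LW}. By scaling we can assume that $\ell_d=2\pi$. Let $\T'$ be the torus in the variable $x'$. Then~\eqref{eq:sides} says precisely that $m(\T')\leq1/4$. By~\eqref{eq:variational} and monotone convergence it suffices to consider a bounded $V$.

Let $\cH$ be the space of mean zero functions in $L^2(\R/2\pi\Z)$. For $x'\in\T'$ we introduce the non-negative operator
$$W(x'):=\left(P\Big(-\partial_{x_d}^2-\frac14-V(x',\cdot)\Big)P\right)_-$$
on $\cH$. Its norm and its rank are bounded uniformly in $x'$. Let $u_1,\dots,u_N$ be orthonormal eigenfunctions for the negative eigenvalues $\lambda_j$ of $P_d(-\Delta-V)P_d$. They belong to $H^1(\T',\cH)$ and satisfy
\begin{align*}
\lambda_j&\geq\int_{\T'}\Big(\|\nabla_{x'}u_j\|_\cH^2-\ps{u_j,Wu_j}_\cH\Big)\,\rd x'+\frac14\\
&\geq\ps{u_j,\big(-\Delta_{x'}+m(\T')-W\big)u_j}.
\end{align*}
We now use the operator-valued version of~\eqref{eq:fiber}, which is Lemma~\ref{lem:operator} below, and then~\eqref{eq:1D_shift} with the exponent $\gamma+(d-1)/2\geq3/2$. This gives
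\begin{align*}
\sum_{j=1}^N|\lambda_j|^\gamma&\leq R_\gamma\,L^{\rm sc}_{\gamma,d-1}\int_{\T'}\tr_\cH W(x')^{\gamma+\frac{d-1}2}\,\rd x'\\
&\leq R_\gamma\,L^{\rm sc}_{\gamma,d-1}\,L^{\rm sc}_{\gamma+\frac{d-1}2,1}\int_\T V^{\gamma+\frac d2}.
\end{align*}
The product of the two semiclassical constants equals $L^{\rm sc}_{\gamma,d}$, which proves~\eqref{eq:elongated}. By Appendix~\ref{app:concentration} the best constant is at least $L_{\gamma,d}\geq L^{\rm sc}_{\gamma,d}$, hence the optimality for $\gamma\geq3/2$.
\end{proof}

\appendix
\section{Operator-valued periodic potentials}\label{app:operator}

The inequality~\eqref{eq:FGL} is stated in~\cite{FGL} for scalar potentials. We give here a direct proof of the operator-valued statement used for Theorem~\ref{thm:elongated}. Let $\cH$ be a separable Hilbert space and let $W$ be a measurable function on $\R^d$ with values in the non-negative compact operators on $\cH$. For all $d\geq1$ and $\gamma\geq1$ one has
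\begin{equation}
\tr_{L^2(\R^d,\cH)}(-\Delta-W)_-^\gamma\leq R_\gamma\,L^{\rm sc}_{\gamma,d}\int_{\R^d}\tr_\cH W(x)^{\gamma+\frac d2}\,\rd x.
\label{eq:LT_operator}
\end{equation}
For $\gamma\geq3/2$ this is the main theorem of~\cite{LW}. For $\gamma=d=1$ it is proved in~\cite[Sec.~2]{RS}. The case $\gamma=1$ and $d\geq2$ follows, as explained there, by using this bound in the first variable and that of~\cite{LW} with exponent $3/2$ in the other variables. The argument of~\cite{AL} then gives $1<\gamma<3/2$.

\begin{lem}\label{lem:operator}
Let $\T=\R^d/\cL$ and $\gamma\geq1$, and let $W$ be as above, bounded and $\cL$-periodic. If $u_1,\dots,u_N\in H^1(\T,\cH)$ are orthonormal in $L^2(\T,\cH)$, then
$$\sum_{j=1}^N\ps{u_j,\big(-\Delta+m(\T)-W\big)u_j}_-^\gamma\leq R_\gamma\,L^{\rm sc}_{\gamma,d}\int_\T\tr_\cH W(x)^{\gamma+\frac d2}\,\rd x.$$
\end{lem}

\begin{proof}
Let $C$ be the parallelepiped spanned by a basis of $\cL$, so that $nC$ consists of $n^d$ cells. Choose $\chi_n\in C^\infty_c(nC)$ with $0\leq\chi_n\leq1$ and $|\nabla\chi_n|$ bounded independently of $n$, such that $\chi_n=1$ on all but $O(n^{d-1})$ of these cells. Let $\Xi_n\subset B$ be a set of representatives of the $n^d$ classes of $n^{-1}\cL^*$ modulo $\cL^*$. It contains all the points of $n^{-1}\cL^*$ in the interior of $B$.

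If $\xi\neq\xi'$ belong to $\Xi_n$, then $e^{i(\xi-\xi')\cdot x}$ is orthogonal on $nC$ to all $\cL$-periodic functions. The functions $n^{-d/2}e^{i\xi\cdot x}u_j(x)$ are therefore orthonormal in $L^2(nC,\cH)$. Since $0\leq\chi_n\leq1$, the vectors
$$\varphi_{j,\xi}(x):=n^{-\frac d2}\chi_n(x)\,e^{i\xi\cdot x}u_j(x),\qquad1\leq j\leq N,\quad\xi\in\Xi_n,$$
satisfy $\sum_{j,\xi}|\varphi_{j,\xi}\rangle\langle\varphi_{j,\xi}|\leq1$ on $L^2(\R^d,\cH)$. Let $W_n$ be equal to $W$ on $nC$ and to zero elsewhere, and let $H_\xi=|-i\nabla+\xi|^2-W$ on $L^2(\T,\cH)$. Integrating cell by cell, we find
$$\ps{\varphi_{j,\xi},(-\Delta-W_n)\varphi_{j,\xi}}=\ps{u_j,H_\xi u_j}+O(1/n),$$
uniformly in $\xi\in B$. By~\eqref{eq:variational} and~\eqref{eq:LT_operator},
$$\sum_{j=1}^N\frac1{n^d}\sum_{\xi\in\Xi_n}\Big(\ps{u_j,H_\xi u_j}+O(1/n)\Big)_-^\gamma\leq R_\gamma\,L^{\rm sc}_{\gamma,d}\int_\T\tr_\cH W^{\gamma+\frac d2}.$$
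As $n\to\infty$, the Riemann sums on the left converge to $\sum_j\fint_B\ps{u_j,H_\xi u_j}_-^\gamma\rd\xi$. We conclude by Jensen's inequality and~\eqref{eq:average}.
\end{proof}

\section{Concentration at a point}\label{app:concentration}

We show here that the best constants in~\eqref{eq:LT_torus} and~\eqref{eq:elongated} are at least $L_{\gamma,d}$. Let $\Pi$ stand for either $P$ or $P_d$. Let $U\geq0$ be a bounded function of compact support in $\R^d$, and let $\varphi_1,\dots,\varphi_N\in C_c^\infty(\R^d)$ be orthonormal. For large $n$ we may regard
$$U_n(x)=n^2U(nx),\qquad\varphi_{j,n}(x)=n^{\frac d2}\varphi_j(nx)$$
as functions on $\T$. The support of $\varphi_{j,n}$ has diameter $O(1/n)$, hence $\|(1-\Pi)\varphi_{j,n}\|_{L^2}\to0$ by the Cauchy-Schwarz inequality. Since $\Pi$ commutes with $\nabla$ and $\|U_n\|_{L^\infty}=n^2\|U\|_{L^\infty}$, we deduce that
$$\ps{\Pi\varphi_{j,n},(-\Delta-U_n)\Pi\varphi_{j,n}}\leq n^2\Big(\ps{\varphi_j,(-\Delta-U)\varphi_j}+o(1)\Big).$$
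The vectors $\Pi\varphi_{j,n}$ are admissible in~\eqref{eq:variational}, and $\int_\T U_n^{\gamma+d/2}=n^{2\gamma}\int_{\R^d}U^{\gamma+d/2}$. Any constant $L$ for which the inequality on $\T$ holds must therefore satisfy
$$\sum_{j=1}^N\ps{\varphi_j,(-\Delta-U)\varphi_j}_-^\gamma\leq L\int_{\R^d}U^{\gamma+\frac d2}.$$
By monotone convergence this extends to all $0\leq U\in L^{\gamma+d/2}(\R^d)$. Letting the $\varphi_j$ approach eigenfunctions of $-\Delta-U$ in $H^1(\R^d)$ and taking the supremum over $N$, we obtain $L\geq L_{\gamma,d}$.

\end{document}
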